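\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical wave equations with slowly decaying coefficients]
{Blow-up and global existence for critical semilinear wave equations with slowly decaying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the blow-up part of Strauss' conjecture, with the sharp upper bounds on the lifespan, for every $1<p\le p_0(n)$ and $n\ge2$ on general asymptotically Euclidean backgrounds. The metric may be a long-range perturbation of any positive order, without symmetry, plus a measurable short-range term. This answers a question of Liu and Wang. We also show that convergence to the Euclidean metric is not sufficient, and we find the threshold for radial coefficients in $\R^3$. If the perturbation is $O(|x|^{-1/2}\exp((\log|x|)^\nu))$, blow-up at $p=1+\sqrt2$ persists for $\nu\le\sqrt2-1$. For each larger $\nu$ there is a smooth perturbation for which all small radial data give global solutions.
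\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{ivp}
\left\{\begin{array}{ll}
u_{tt}-Lu=|u|^p, & x\in\R^n,\quad t>0,\\
(u,u_t)|_{t=0}=(\eps u_0,\eps u_1), & x\in\R^n,
\end{array}\right.
\qquad L=\frac1w\sum_{i,j=1}^n\partial_{x_i}g_{ij}\partial_{x_j},
\end{equation}
where $n\ge2$ and $\eps>0$. The function $w(x)$ and the symmetric matrix $g(x)$ are measurable, and for some $\Lambda\ge1$
\begin{equation}\label{ell}
\Lambda^{-1}\le w\le\Lambda,\qquad \Lambda^{-1}I\le g\le\Lambda I.
\end{equation}
This includes operators in divergence form ($w=1$) and Laplace--Beltrami operators. We ask how fast $L$ must approach $\Delta$ at infinity for small solutions to blow up as they do in Euclidean space.

For $L=\Delta$, Strauss \cite{St} conjectured that blow-up and small data global existence are separated by the positive root $p_0(n)$ of
\[
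\gamma=\gamma(p,n)=2+(n+1)p-(n-1)p^2.
\]
Subcritical blow-up is due to John \cite{J}, Glassey \cite{G} and Sideris \cite{Si}. Supercritical global existence in all dimensions is due to Georgiev, Lindblad and Sogge \cite{GLS}. Blow-up at $p=p_0(n)$ was shown by Schaeffer \cite{Sc} for $n=2,3$, and by Yordanov and Zhang \cite{YZ} and Zhou \cite{Z} for $n\ge4$. The critical lifespan bound in high dimensions was found by Takamura and Wakasa \cite{TW}; see also \cite{ZH}.

The results for variable coefficients have required exponential decay. Wakasa and Yordanov \cite{WY} obtained critical blow-up and the lifespan bound when $w=1$, $g$ is smooth and $|g-I|+|\nabla g|=O(e^{-\beta|x|})$. Liu and Wang \cite{LW} treated $1<p\le p_0(n)$ for exponentially small perturbations of a spherically symmetric long-range metric; see \cite{LLWW} for exterior domains. They asked \cite[Remark 1.2]{LW} whether the non-radial part may decay like $|x|^{-1-\rho}$, with symbol bounds on three derivatives, as in the existence theory \cite{W}. Recently Ikeda, Tu and Wang \cite{ITW} reached polynomial decay for non-radial damping terms and potentials, with principal part $\Delta$.

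To state our assumptions, write $\langle x\rangle=1+|x|$. We suppose that
\begin{equation}\label{short}
|g(x)-g^0(x)|+|w(x)-w^0(x)|\le k_1(|x|),
\end{equation}
where $k_1$ is bounded and nonincreasing. The pair $(g^0,w^0)$ satisfies (\ref{ell}) and is of one of two types.
\begin{itemize}
\item[(L)] \emph{Long-range.} It is of class $C^2$, and for some $\rho>0$
\[
|\partial^\alpha(g^0-I)|+|\partial^\alpha(w^0-1)|\le C\langle x\rangle^{-\rho-|\alpha|},\qquad|\alpha|\le2.
\]
In this case we set $k_2=0$.
\item[(R)] \emph{Radial.} It is measurable, $w^0=w^0(|x|)$ and $g^0(x)x=a(|x|)x$ for a scalar function $a$. In this case we set $k_2=|a-1|+|w^0-1|$.
\end{itemize}
The size of the perturbation is measured by
\[
D(T)=1+\int_0^T\big(k_1(r)+k_2(r)^2\big)\,dr.
\]

Let $d(x)$ be the travel time from the origin, that is, the supremum of $f(x)-f(0)$ over Lipschitz $f$ with $g\nabla f\cdot\nabla f\le w$. As in \cite{WY}, finite propagation speed is part of the notion of solution. A \emph{solution on $[0,T_\eps)$} is a weak solution with $(u,u_t)\in C([0,T_\eps),H^1\times L^2)$ and
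\begin{equation}\label{supp}
\operatorname{supp}u\subset\{(x,t):d(x)\le t+R\}
\end{equation}
for a fixed $R$. Under the hypotheses of \cite{WY} we have $d(x)=|x|+O(1)$. The data are compactly supported and satisfy
\begin{equation}\label{data}
\int u_1w\,dx>0,\qquad\text{or}\qquad u_1=0\ \text{ and }\int u_0w\,dx>0.
\end{equation}
All nontrivial nonnegative data satisfy (\ref{data}).

\begin{thm}\label{main}
Let $n\ge2$ and $1<p\le p_0(n)$. Assume (\ref{ell}), (\ref{short}), (\ref{data}) and either {\rm(L)} or {\rm(R)}. Let $u$ be a solution of (\ref{ivp}) on $[0,T_\eps)$.

(i) If $D$ is bounded, then $T_\eps<\infty$. There is a constant $K$, independent of $\eps$, such that for $0<\eps\le1$
\begin{equation}\label{life}
T_\eps\le\begin{cases}K\eps^{-2p(p-1)/\gamma(p,n)},&p<p_0(n),\\[2pt]
\exp\big(K\eps^{-p(p-1)}\big),&p=p_0(n).\end{cases}
\end{equation}

(ii) The conclusion $T_\eps<\infty$ still holds if, for large $T$,
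\[
D(T)\le CT^{1/p}\ \text{ when }p<p_0(n),\qquad
\log D(T)\le C(\log T)^{1/p}\ \text{ when }p=p_0(n).
\]
\end{thm}

Part (i) contains the theorem of \cite{WY} and answers the question of \cite{LW}. It needs no derivatives of the short-range part, no symmetry of the long-range part and no nontrapping condition. The bounds (\ref{life}) have the same form as for $L=\Delta$. For nontrapping metrics in the class of \cite{W}, they match the lower bounds proved there for $n=3$, $2\le p<p_0(3)$ and for $n=4$, $p=2$.

One might expect that $g\to I$, or even (\ref{ell}) alone, is enough for blow-up. This is false, and the exponent $1/p$ in the critical case of (ii) cannot be increased.

\begin{thm}\label{counter}
Let $n=3$, $w=1$, $p=p_0(3)=1+\sqrt2$ and $\nu>1/p$. There is a smooth, radial, scalar coefficient $g$ satisfying (\ref{ell}) and
\begin{equation}\label{thresh}
|g(x)-1|+|\nabla g(x)|\le C|x|^{-1/2}\exp\big((\log|x|)^\nu\big),\qquad|x|\ge2,
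\end{equation}
such that, for all radial $u_0,u_1\in C_0^\infty(\R^3)$, problem (\ref{ivp}) has a global solution when $\eps$ is sufficiently small.
\end{thm}

\begin{rem}
By Theorem \ref{main}(ii), every radial $g$ satisfying (\ref{thresh}) with $\nu\le1/p$ produces blow-up. So the threshold for radial coefficients in $\R^3$ is exactly $\nu=\sqrt2-1$. The coefficient of Theorem \ref{counter} still produces blow-up for every $p<p_0(3)$.

For non-radial perturbations with only a size bound $O(|x|^{-\rho})$, critical blow-up holds when $\rho\ge1$ and can fail in $\R^3$ when $\rho<1/2$. We do not decide the range $1/2\le\rho<1$ for this class.
\end{rem}

The proof of Theorem \ref{main} keeps the exponential test functions of \cite{YZ} and the integration over a small spectral parameter from \cite{WY}. As in \cite{ISW}, we cut off in time and work with the space-time integral of $|u|^p$. The new step is to dispense with entire solutions of $L\varphi=\lambda^2\varphi$ and their pointwise asymptotics. We need only an averaged lower bound for the resolvent. We obtain it from a logarithmic test function in the manner of Moser \cite{Mo}, so the rough part of $g$ is never differentiated. Long-range terms are handled by Laplacian comparison, as in the heat kernel bounds of Cheeger and Yau \cite{CY}.

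The coefficient in Theorem \ref{counter} oscillates like the potential of von Neumann and Wigner \cite{NW}, which slowly disperses the wave front. Our analysis of it uses transformations of Harris--Lutz type \cite{HL} and a monotone quantity in the spirit of Lavine \cite{La}. The square in the definition of $D$ parallels the $L^2$ condition of Deift and Killip \cite{DK} in spectral theory.

Section 2 constructs a phase function and a flux, and Section 3 proves the resolvent bound. Sections 4 and 5 turn it into a nonlinear integral inequality, from which Theorem \ref{main} follows in Section 6. Sections 7 and 8 prove Theorem \ref{counter}. Positive constants $c,C$ may change from line to line and never depend on $\eps$. We write $X\asymp Y$ for $cY\le X\le CY$, and $p'=p/(p-1)$.

\section{Phase function and flux}

The assumptions (\ref{short}), (L) and (R) are used only through the following lemma.

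\begin{lem}\label{phase}
There are a Lipschitz function $S\ge1$ with $S(0)=1$, a bounded vector field $Y$ and a positive function $A\in C^2([1,\infty))$ with these properties.

(a) $S\asymp\langle x\rangle$, $g\nabla S\cdot\nabla S\le w$ and $Y\cdot\nabla S\ge c$ almost everywhere.

(b) $A(\sigma)\asymp\sigma^{n-1}$, and $b=A'/A$ satisfies $0\le b\le C/\sigma$ and $|b'|\le C/\sigma^2$.

(c) $\int A(S)^{-1}Y\cdot\nabla v\,dx\ge0$ for every nonnegative $v\in H^1$ with compact support outside a fixed ball.

(d) The function $\delta=w-g\nabla S\cdot\nabla S+|g\nabla S-Y|^2\ge0$ satisfies
\[
\int_{S\le3T}\delta\,S^{1-n}dx\le CD(C_0T),\qquad T\ge1.
\]
\end{lem}

\begin{proof}
We first find $S_0,Y_0,A$ for the pair $(g^0,w^0)$, and call the corresponding function in (d) $\delta_0$.

\emph{Type} (L). We may take $\rho<1$. Mollification changes the coefficients by $O(\langle x\rangle^{-1-\rho})$, which can be added to $k_1$, so we may assume that they are smooth. Let $d_0$ be the distance from the origin in the complete metric $\mathfrak g=w^0(g^0)^{-1}$. Put $S_0=1+d_0$ and $Y_0=g^0\nabla S_0$. Then $Y_0\cdot\nabla S_0=w^0$ almost everywhere, and $\delta_0=0$.

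The Ricci curvature is at least $-(n-1)\kappa(d_0)$, where $\kappa(r)=C(1+r)^{-2-\rho}$. The Laplacian comparison theorem \cite[Theorem 2.4]{PRS} gives $\Delta_{\mathfrak g}d_0\le(n-1)(J'/J)(d_0)$ in the weak sense, across the cut locus. Here $J''=\kappa J$, $J(0)=0$ and $J'(0)=1$. Since $r\kappa$ is integrable, $r\le J\le Cr$. Integrating $(rJ'-J)'=r\kappa J$, we get $J'/J\le r^{-1}+Cr^{-1-\rho}$.

The operator $(w^0)^{-1}\dv(g^0\nabla)$ differs from $\Delta_{\mathfrak g}$ by a vector field of size $O(\langle x\rangle^{-1-\rho})$. Hence, weakly on $\{S_0>2\}$,
\[
\dv Y_0\le b(S_0)w^0,\qquad b(\sigma)=(n-1)\sigma^{-1}+C\sigma^{-1-\rho}.
\]
With $A(\sigma)=\exp\int_1^\sigma b$, this says that $\dv(Y_0/A(S_0))\le0$, which is (c).

\emph{Type} (R). Let $r=|x|$, $S_0=1+\int_0^r\sqrt{w^0/a}$ and $A=\sigma^{n-1}$. Put $Y_0=S_0^{n-1}r^{-n}x$ for $r\ge1$ and $Y_0=x/r$ for $r<1$. Then $Y_0/A(S_0)$ is divergence free for $r>1$, and $g^0\nabla S_0\cdot\nabla S_0=w^0$. For $r\ge1$,
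\[
|g^0\nabla S_0-Y_0|\le C\Big(k_2(r)+\frac1r+\frac1r\int_0^rk_2\Big),
\]
so (d) follows from Hardy's inequality.

\emph{The perturbation.} Since $S_0\asymp\langle x\rangle$, we can choose $k(\sigma)=Ck_1((c\sigma-1)_+)$ so that $k_1(|x|)\le k(S_0)$, $g\le(1+k(S_0))g^0$ and $w^0\le(1+k(S_0))w$. Set
\[
S=1+\int_1^{S_0}\frac{d\sigma}{1+k(\sigma)},\qquad Y=\frac{A(S)}{A(S_0)}\,Y_0.
\]
Properties (a)--(c) follow at once. Let $\bar k(\sigma)=\sigma^{-1}\int_0^\sigma k$. Then $0\le S_0-S\le S_0\bar k(S_0)$, so $|Y-Y_0|\le C\bar k(S_0)$ and
\[
\delta\le C\big(\delta_0+k(S_0)+\bar k(S_0)^2\big).
\]
Both $k$ and $\bar k$ are nonincreasing, and $\int_0^T\bar k^2\le4\int_0^Tk^2\le C\int_0^Tk$. Integration in polar coordinates gives (d).
\end{proof}

By (a) and (\ref{supp}), $S(x)\le t+R+1$ on the support of $u$. For large $T$ the shell
\[
\A_T=\{x:T\le S(x)\le2T\}
\]
contains a ball of radius $cT$, and so $|\A_T|\asymp T^n$.

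\section{Elliptic estimates with small parameter}

In Sections 3--5 we write $\lambda=1/s$ and assume that
\begin{equation}\label{range}
\ell(T)\le s\le T,\qquad\text{where }\ell(T)=s_0D(C_0T)
\end{equation}
and $s_0$ is a large constant. The resolvent $(\lambda^2-L)^{-1}$ is symmetric on $L^2(w\,dx)$, preserves positivity and has norm at most $s^2$ on $L^\infty$. After the scaling $x\mapsto x/s$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{harnack}
\inf_{S\le2s}v\ge cs^{-n}\int_{S\le s}vw\,dx
\end{equation}
for nonnegative $v\in H^1\cap L^\infty$ with $(\lambda^2-L)v\ge0$. It also shows that such a $v$, if nonzero, has a positive lower bound on each compact set.

\begin{lem}\label{key}
Let $U=(\lambda^2-L)^{-1}1_{\{S\le s\}}$. Under (\ref{range}),
\[
\int_{\A_T}e^{\lambda S}Uw\,dx\ge cs^2T^n(s/T)^{(n-1)/2}.
\]
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality for the form of $\lambda^2-L$ to $U$ and $v=(s-S)_+$. This gives
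\[
\int_{S\le s}Uw\,dx\ge\frac{(\int vw\,dx)^2}{\int(g\nabla v\cdot\nabla v+\lambda^2v^2w)\,dx}\ge cs^{n+2}.
\]
By (\ref{harnack}), $U\ge c_1s^2$ on $\{S\le2s\}$. On $\{S\ge s\}$ define
\[
\Phi=c_1s^2e^{-\lambda S}\big(A(s)/A(S)\big)^{1/2},\qquad W=\big(\log(\Phi/U)\big)_+.
\]
Since $W=0$ for $s\le S\le2s$, its extension by zero belongs to $H^1_{\rm loc}\cap L^\infty_{\rm loc}$. We have $U\ge\Phi e^{-W}$ on $\A_T$. By Jensen's inequality, it is enough to prove that
\begin{equation}\label{goal}
\int_{\A_T}W\,dx\le CT^n.
\end{equation}

Introduce the functions of $\sigma\ge s$
\[
f=\lambda+\frac b2,\qquad\eta=\min\Big\{1,\frac{(3T-\sigma)_+}{2T}\Big\},\qquad\omega=\frac{\eta^2}{Af}.
\]
Below they are evaluated at $\sigma=S(x)$. By Lemma \ref{phase}(b), for $s\le\sigma<3T$,
\begin{equation}\label{weights}
\begin{gathered}
f\asymp\lambda,\qquad|f'+bf|\le C\lambda/\sigma,\qquad f^2-bf-f'=\lambda^2+O(\sigma^{-2}),\\
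\omega\le Cs\sigma^{1-n},\qquad(\omega')^2/\omega\le Cs\sigma^{-1-n}.
\end{gathered}
\end{equation}
Let $\theta(W)=\min\{W,1\}$, $\Theta(W)=\int_0^W\theta$ and $\zeta=\omega\,\theta(W)$. Where $W>0$, the field $Z=-\nabla\log U$ equals $f\nabla S+\nabla W$. Testing $(\lambda^2-L)U\ge0$ with $\zeta/U$, we obtain
\[
\int\big(gZ\cdot\nabla\zeta+\zeta\,gZ\cdot Z-\lambda^2w\zeta\big)dx\le0.
\]
With $q=g\nabla S\cdot\nabla S$ and $E=g\nabla S-Y$, the integrand is the sum of
\begin{align*}
I_1&=2\zeta fY\cdot\nabla W=2A^{-1}\eta^2\,Y\cdot\nabla\Theta(W),\\
I_2&=fY\cdot\nabla\zeta+\zeta(f^2q-\lambda^2w),\\
I_3&=(fE+g\nabla W)\cdot\nabla\zeta+\zeta(2fE+g\nabla W)\cdot\nabla W.
\end{align*}

Lemma \ref{phase}(c) with $v=\eta^2\Theta(W)$ gives
\[
\int I_1\,dx\ge-2\int A^{-1}(\eta^2)'\,\Theta(W)\,Y\cdot\nabla S\,dx\ge cT^{-n}\int_{\A_T}\Theta(W)\,dx.
\]
The same property with $v=Af\zeta$, together with (\ref{weights}), gives
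\begin{align*}
\int I_2\,dx&\ge\int\zeta\big[(f^2-bf-f')q-\lambda^2w+(f'+bf)E\cdot\nabla S\big]dx\\
&\ge-C\int_{S\ge s}\omega\,(\lambda^2\delta+S^{-2})\,dx.
\end{align*}
Finally, $\theta$ and $\theta'$ take values in $[0,1]$, so Young's inequality yields
\begin{align*}
I_3&=\omega(\theta+\theta')g\nabla W\cdot\nabla W+\omega(2\theta+\theta')fE\cdot\nabla W+\omega'\theta(fE+g\nabla W)\cdot\nabla S\\
&\ge-C\big(\lambda^2\omega|E|^2+(\omega')^2/\omega\big)
\end{align*}
for $s\le S<3T$, while $I_3=0$ elsewhere. Adding the three estimates and using Lemma \ref{phase}(d), we find
\[
T^{-n}\int_{\A_T}\Theta(W)\,dx\le Cs\int_{s\le S\le3T}(\lambda^2\delta+S^{-2})S^{1-n}dx\le C\Big(\frac{D(C_0T)}s+1\Big).
\]
The right side is bounded by (\ref{range}). Since $W\le\Theta(W)+1$, this proves (\ref{goal}).
\end{proof}

\section{Test functions}

The spatial factor of our test function is
\[
\psi=(\lambda^2-L)^{-1}\big(e^{\lambda S}1_{\A_T}\big).
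\]
Put $j=0$ in the first case of (\ref{data}) and $j=1$ in the second.

\begin{lem}\label{test}
Under (\ref{range}), the following hold with $\Psi=s^{(3-n)/2}T^{(n+1)/2}$:

(i) $0\le\psi\le s^2e^{2\lambda T}$;

(ii) $\psi\ge c\Psi$ on $\{S\le2s\}$;

(iii) $\int(u_1+\lambda u_0)\psi w\,dx\ge cs^{-j}\Psi$.
\end{lem}

\begin{proof}
Claim (i) is the maximum principle. By symmetry of the resolvent,
\[
\int_{S\le s}\psi w\,dx=\int_{\A_T}e^{\lambda S}Uw\,dx,
\]
so (ii) follows from (\ref{harnack}) and Lemma \ref{key}.

For (iii), note that $L\psi=\lambda^2\psi$ in the ball $|x|<cs$. The rescaled Harnack and H\"older estimates \cite[Theorems 8.20 and 8.22]{GT} give $|\psi(x)-\psi(0)|\le Cs^{-\vartheta}\psi(0)$ on the support of the data, for some $\vartheta>0$. If $s_0$ is large, (\ref{data}) shows that the integral in (iii) is at least $cs^{-j}\psi(0)$.
\end{proof}

\section{Nonlinear integral inequality}

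Our functional is
\[
M(T)=\int_0^T\!\!\int|u|^pw\,dx\,dt,\qquad m(T)=T^{(n-1)p/2-n}M(T).
\]
We use the weak form of (\ref{ivp}),
\begin{equation}\label{weak}
\iint|u|^p\phi w\,dx\,dt+\eps\int\big(u_1\phi-u_0\phi_t\big)\big|_{t=0}\,w\,dx=\iint u(\phi_{tt}-L\phi)w\,dx\,dt.
\end{equation}
By density and (\ref{supp}), it holds for $\phi=\chi(t)v(x)$, where $\chi\in C_0^2([0,T_\eps))$, $v\in H^1_{\rm loc}$, and $v$ and $Lv$ are bounded.

\begin{prop}\label{frame}
For $1\le T<T_\eps/2$ we have
\begin{equation}\label{upper}
m(T)\le CT^{-\gamma/(2(p-1))}.
\end{equation}
If moreover $T\ge4\ell(T)$, then
\begin{equation}\label{lower}
m(T)\ge c\eps^p\int_{\ell(T)}^{T/4}s^{-jp-(n-1)p/2}\,ds+c\int_{\ell(T)}^Ts^{\gamma/2-1}m(s)^p\,ds.
\end{equation}
\end{prop}

\begin{proof}
The first bound is the standard cutoff argument \cite{MP}. Take $\phi=\chi(t/T)^{2p'}$, where $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The data term in (\ref{weak}) is nonnegative and $|\phi_{tt}|\le CT^{-2}\phi^{1/p}$. H\"older's inequality gives $M(T)\le CT^{n+1-2p'}$, which is (\ref{upper}).

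Next suppose that $4T<T_\eps$ and that (\ref{range}) holds. Take $\phi=\chi(t/T)e^{-\lambda t}\psi$, where now $\chi=1$ on $[0,3]$ and $\chi=0$ on $[4,\infty)$. For $t\le s$ the support of $u$ lies in $\{S\le2s\}$. By Lemma \ref{test}, the left side of (\ref{weak}) is therefore at least $c\Psi(M(s)+\eps s^{-j})$. On the right side,
\[
\phi_{tt}-L\phi=\chi e^{-\lambda(t-S)}1_{\A_T}+\big(T^{-2}\chi''-2\lambda T^{-1}\chi'\big)e^{-\lambda t}\psi.
\]
The last term vanishes unless $3T\le t\le4T$, and it is $O(s/T)$ by Lemma \ref{test}(i).

Extend $u$ by zero outside $0\le t\le4T$, and put
\[
F(\tau)=\int_{\A_T}|u(x,\tau+S(x)-R-1)|\,w\,dx.
\]
Then $F(\tau)=0$ for $\tau<0$, and $\|F\|_{L^p}\le CT^{n/p'}M(4T)^{1/p}$. Dividing (\ref{weak}) by $s$, we obtain
\[
s^{-1}\Psi\big(M(s)+\eps s^{-j}\big)\le C\int_0^\infty e^{-\tau}F(s\tau)\,d\tau+CT^{-1+(n+1)/p'}M(4T)^{1/p}.
\]
Take the norm in $L^p([\ell(T),T],ds)$. By Minkowski's inequality, the integral on the right has norm at most $\|F\|_{L^p}\int_0^\infty e^{-\tau}\tau^{-1/p}d\tau$. Thus both terms on the right contribute at most $CT^{n/p'}M(4T)^{1/p}$, and
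\[
m(4T)\ge c\int_{\ell(T)}^Ts^{-(n-1)p/2}\big(M(s)+\eps s^{-j}\big)^p\,ds.
\]
Here $s^{-(n-1)p/2}M(s)^p=s^{\gamma/2-1}m(s)^p$. Replacing $T$ by $T/4$, we get (\ref{lower}) with the last integral stopped at $T/4$.

The missing part can be added. Indeed, $m(s)\le Cm(T)$ for $T/4\le s\le T$, so (\ref{upper}) gives
\[
\int_{T/4}^Ts^{\gamma/2-1}m(s)^p\,ds\le CT^{\gamma/2}m(T)^p\le Cm(T).\qedhere
\]
\end{proof}

\section{Iteration argument}

\begin{proof}[End of the proof of Theorem \ref{main}]
(i) Let $T_1=8\sup\ell$. For $T_1\le T<T_\eps/2$, inequality (\ref{lower}) gives
\[
m(T)\ge y(T):=c\eps^p+c\int_{T_1}^Ts^{\gamma/2-1}m(s)^p\,ds.
\]
If $\gamma>0$, comparison with (\ref{upper}) yields $T\le C\eps^{-2p(p-1)/\gamma}$. If $\gamma=0$, then $Ty'\ge cy^p$, and integration yields $\log(T/T_1)\le C\eps^{-p(p-1)}$. This proves (i).

(ii) Suppose that $T_\eps=\infty$. Then $m$ is continuous, positive because the data are nonzero, and bounded on $[1,\infty)$ by (\ref{upper}). Put $(\tau,\kappa)=(T,\gamma/2)$ if $\gamma>0$, and $(\tau,\kappa)=(\log T,1)$ if $\gamma=0$. Write $\tilde m(\tau)=m(T)$. In both cases (\ref{lower}) and the hypothesis on $D$ imply
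\[
\tilde m(\tau)\ge c\int_{C_1\tau^{1/p}}^\tau\sigma^{\kappa-1}\tilde m(\sigma)^p\,d\sigma
\]
for large $\tau$. Define $\tau_{i+1}=\frac12(\tau_i/C_1)^p$, with $\tau_0$ so large that $\tau_{i+1}\ge2\tau_i$ and $\log\tau_i\ge p^i$ for all $i$. Let $y_i$ be the minimum of $\tilde m$ on $[\tau_i,2\tau_i]$.

For $\tau\in[\tau_{i+1},2\tau_{i+1}]$, the interval of integration contains $[\tau_i,2\tau_i]$. Hence $y_{i+1}\ge c\tau_i^\kappa y_i^p$, and
\[
p^{-i-1}\log y_{i+1}\ge p^{-i}\log y_i+\kappa/p-Cp^{-i}.
\]
It follows that $y_i\to\infty$, a contradiction.
\end{proof}

\begin{rem}
Let $n=2$, $\int u_1w\,dx>0$ and $D$ be bounded. For small $\eps$, the first term of (\ref{lower}) and (\ref{upper}) give $T_\eps\le C\eps^{-(p-1)/(3-p)}$ when $p<2$, and $\eps^2T_\eps^2\log T_\eps\le C$ when $p=2$. So the improved two-dimensional bound of \cite{LW} also extends.
\end{rem}

\section{Linear estimates for an oscillating coefficient}

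The notation of Sections 2--6 is no longer in force. From now on $p=1+\sqrt2$, so that $p-2=1/p$. We may assume that $1/p<\nu<1$. Let
\[
E(r)=\exp\big((\log r)^\nu\big),\qquad\alpha(r)=r^{-1/2}E(r).
\]
Fix a large multiple $r_0$ of $\pi$. For $r\ge r_0$ we then have $-\alpha'\asymp\alpha/r$ and $|\alpha'|+\alpha^3\le r^{-4/3}$. Let $\chi_0$ be a smooth step from $0$ at $r_0-1$ to $1$ at $r_0$, of fixed shape, and set
\[
b=-\chi_0\,\alpha\sin2r,\qquad\beta=b',\qquad q=\beta'+\beta^2.
\]
Let $G(t;r,s)$ be the fundamental solution of $\partial_t^2-\partial_r^2+q$ on $r>0$ with the Dirichlet condition. It is symmetric in $r$ and $s$. Put
\[
K(r,s)=\|G(\cdot\,;r,s)\|_{L^p(0,\infty)}.
\]

\begin{prop}\label{kernel}
We have $K(r,s)\le C\min\{r,s\}^{1/p}$. Moreover, there is $\delta>0$ such that $K(r,s)\le C\langle s\rangle E(r)^{-\delta}$ for large $r$ and $s\le E(r)^\delta$.
\end{prop}

The first bound is the one that holds for $q=0$. The second expresses the dispersion caused by the oscillation.

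We work on the Fourier side. If $-z''+qz=\xi^2z$, then $V_\pm=z\mp i\xi^{-1}(z'-\beta z)$ satisfy
\begin{equation}\label{dirac}
V_+'=i\xi V_++\beta V_-,\qquad V_-'=\beta V_+-i\xi V_-.
\end{equation}
For real $\xi$, the flux $|V_+|^2-|V_-|^2$ is constant and $|(|V|^2)'|\le2|\beta||V|^2$. Conjugation changes the sign of $\xi$, so it suffices to study $\xi\ge0$. Let $\mu=||\xi|-1|$, and let $\Phi$ be the solution of (\ref{dirac}) with $\Phi(0)=(1,-1)$.

\begin{lem}\label{normal}
(i) Suppose that $0<\eta\le\min\{\mu,1\}$, $r_1\ge r_0$, and $\eta^{-2}r_1^{-1/3}$ is sufficiently small. For $r,r'\ge r_1$, the transfer matrix of (\ref{dirac}) from $r'$ to $r$ is
\[
\operatorname{diag}\big(e^{i\Theta},e^{-i\Theta}\big)+O(\eta^{-2}r_1^{-1/3}),\qquad
\Theta=\Theta(r,r')=\xi(r-r')+\frac{\xi}{1-\xi^2}\int_{r'}^r\alpha^2.
\]

(ii) Suppose that $\mu\le1/2$. For $r\ge r_0$ there are linear coordinates $(x,y)$ of $V(r)$, with $|x|^2+|y|^2\asymp|V|^2$, in which
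\[
x'=(\alpha-\zeta)y+O(r^{-4/3}|V|),\qquad y'=(\alpha+\zeta)x+O(r^{-4/3}|V|).
\]
Here $\zeta=\mu+c_\xi\alpha^2$ and $|c_\xi|\le1$. If $\mu$ is small, depending on $r_0$, then $\Phi$ has $x(r_0)/y(r_0)=1+O(\alpha(r_0))$. The implied constants do not depend on $r_0$.
\end{lem}

\begin{proof}
Substitute $V_+=\tilde V_++\bar\Gamma\tilde V_-$ and $V_-=\Gamma\tilde V_++\tilde V_-$, with a small function $\Gamma(r)$. The system for $\tilde V$ has the matrix
\[
\begin{pmatrix}a_1&\bar a_2\\a_2&\bar a_1\end{pmatrix},\qquad
a_1=i\xi+\frac{\beta\Gamma-\bar\Gamma P}{1-|\Gamma|^2},\qquad
a_2=\frac{P-\beta\Gamma^2}{1-|\Gamma|^2},
\]
where $P=\beta-2i\xi\Gamma-\Gamma'$. Note that $\beta=-\alpha(e^{2ir}+e^{-2ir})+O(r^{-4/3})$. Let
\[
\Gamma_\pm=-\frac{\alpha e^{\pm2ir}}{2i(\xi\pm1)}.
\]

For (i), take $\Gamma=\Gamma_++\Gamma_-$. Up to errors $O(\eta^{-2}r^{-4/3})$, we have $a_2=0$ and
\[
a_1=i\xi+\frac{i\xi\alpha^2}{1-\xi^2}+\alpha^2\big(c_+e^{4ir}+c_-e^{-4ir}\big),\qquad c_\pm=O(1/\eta).
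\]
To remove the last term, multiply $\tilde V_+$ by $\exp\big(-\alpha^2(c_+e^{4ir}-c_-e^{-4ir})/(4i)\big)$ and $\tilde V_-$ by the conjugate factor. This adds only errors of the same order. Gronwall's inequality now proves (i).

For (ii), take $\Gamma=\Gamma_+$ and remove the terms $\alpha^2e^{\pm4ir}$ in the same way. Up to errors $O(r^{-4/3})$, we are left with $a_2=-\alpha e^{-2ir}$ and $a_1=i+i\zeta_0$, where
\[
\zeta_0=\xi-1-\frac{\alpha^2}{2(\xi+1)}.
\]
Define $x,y$ by $e^{\mp ir}\tilde V_\pm=e^{\pm i\pi/4}(x\pm iy)$. They satisfy the stated equations with $\zeta_0$ in place of $\zeta$. If $\xi<1$, we interchange $x$ and $y$.

Finally, $\int_0^{r_0}|\beta|\le C\alpha(r_0)$. For small $\mu$ this gives $e^{\mp ir_0}\Phi_\pm(r_0)=\pm1+O(\alpha(r_0))$, and the direction $(1,-1)$ corresponds to $x=y$.
\end{proof}

For $N\ge r_0$, let $\G_N(\xi;r,s)$ be the Green matrix of (\ref{dirac}) on $[0,N]$ with the boundary conditions $V_+(0)+V_-(0)=0$ and $V_-(N)=0$. Thus $\G_Nv$ has the jump $v$ at $r=s$. It exists for real $\xi$, because a solution without a jump has zero flux and hence vanishes at $N$. Put
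\[
\Omega(r)=\begin{cases}r^{0.28}&\text{if }r\ge r_0\text{ and }\mu\le2\alpha(r),\\1&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{green}
We have $|\G_N(\xi;r,s)|\le C\Omega(r)\Omega(s)$, uniformly in $N$ and real $\xi$.
\end{lem}

\begin{proof}
Let $V=\G_N(\xi;\cdot\,,s)v$ with $|v|=1$, and let $H=1+|V(s-)|$. The flux is zero before $s$ and changes by $O(H)$ at $s$. Therefore $|V(N)|^2\le CH$. It suffices to show that
\begin{equation}\label{claim}
|V(r)|^2\le C\Omega(r)^2H,
\end{equation}
since letting $r\to s$ then gives $H\le C\Omega(s)^2$.

Suppose that the transfer matrices are bounded on an interval $[r_2,N]$. Then $|V|^2\le CH$ on that interval. This is clear for $r>s$. If $s\ge r_2$, it gives $H\le C$, and the bound follows for $r<s$ too. By Lemma \ref{normal}(i), this proves (\ref{claim}) when $\mu\ge\mu_0$, for any fixed $\mu_0>0$.

Let $\mu<\mu_0$. In the coordinates of Lemma \ref{normal}(ii), put
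\[
\kappa=\frac{\zeta-\alpha}{\zeta+\alpha},\qquad\text{so that}\qquad
\kappa'=\frac{2|\alpha'|(\mu-c_\xi\alpha^2)}{(\zeta+\alpha)^2}.
\]
Define $r_*\le\infty$ by $2\alpha(r_*)=\mu$, and let $r_2=\min\{r_*,N\}$. On $[r_*,\infty)$ we have $1/4\le\kappa\le1$ and $\int|\kappa'|\le C$. The derivative of $|x|^2+\kappa|y|^2$ is $\kappa'|y|^2+O(r^{-4/3}|V|^2)$, so the transfer matrices are bounded there. Hence $|V|^2\le CH$ on $[r_2,N]$.

On $[r_0,r_2]$ consider
\[
Q=|x|^2+\kappa|y|^2+2\chi\operatorname{Re}(x\bar y),\qquad\chi=(r_0/r)^{0.55}.
\]
For $r\ne s$,
\[
Q'=2\chi(\alpha+\zeta)|x|^2+\big(\kappa'+2\chi(\alpha-\zeta)\big)|y|^2+O\big((\chi/r+r^{-4/3})|V|^2\big).
\]
Since $\chi\alpha\ge r^{-1.05}$ and $r\alpha\ge r^{1/2}$, the error is small compared with $\chi\alpha|V|^2$ when $r_0$ is large. There are two regions.
\begin{itemize}
\item Where $\mu\le\alpha/2$, we have $\alpha\pm\zeta\ge\alpha/4$ and $\kappa'\ge-Cr^{-4/3}$.
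\item Where $\alpha/2\le\mu\le2\alpha$, we have $\kappa'\ge c/r$. This dominates $\chi\alpha$, because $r$ is as large as we please when $\mu_0$ is small.
\end{itemize}
In both regions $Q'\ge cr^{-1.05}|V|^2$.

At $r_0$ we have $\chi=1$ and $\kappa$ is close to $-1$, so $Q$ is positive on $\Phi(r_0)$ by Lemma \ref{normal}(ii). The vector $V(r_0)$ is within $O(1)$ of a multiple of $\Phi(r_0)$. Thus $Q(r_0)\ge-C$. The jump of $Q$ at $s$ is $O(H)$, and $Q(r_2)\le CH$. Consequently
\[
\int_{r_0}^{r_2}r^{-1.05}|V|^2\,dr\le CH.
\]

Since $|\beta|\le C\alpha$, we have $|V(r)|\le C(1+|V(r')|)$ for $r\le r'\le r+1/\alpha(r)$. Let $r_0\le r\le r_2$. We take $r'=r_2$ if this point is in the stated interval, and otherwise average over the interval. In either case
\[
|V(r)|^2\le C\alpha(r)r^{1.05}H\le Cr^{0.56}H.
\]
For $r\le r_0$ we have $|V(r)|\le C(1+|V(r_0)|)$. This proves (\ref{claim}).
\end{proof}

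\begin{proof}[Proof of Proposition \ref{kernel}]
Let $s\le r\le N/2$. Let $G_N$ be the fundamental solution associated with the form $\int|z'-\beta1_{[0,N]}z|^2dr$. By finite propagation speed, $G_N=G$ for $t<N$. So it is enough to bound $G_N$ uniformly in $N$.

Let $f$ solve (\ref{dirac}) with $f(N)=(1,0)$. For $\operatorname{Im}\xi>0$, the transform $\int_0^\infty e^{i\xi t}G_N\,dt$ is the resolvent kernel
\begin{equation}\label{formula}
\hat G_N(\xi;r,s)=\frac i{2\xi}\,(1,1)\,\G_N\binom1{-1}
=\frac i{2\xi}\,\frac{(\Phi_++\Phi_-)(s)\,(f_++f_-)(r)}{f_+\Phi_--f_-\Phi_+}.
\end{equation}
The denominator is constant in $r$ and equals $\Phi_-(N)$. In the strip $0\le\operatorname{Im}\xi\le1$ the flux of $\Phi$ is nonincreasing, so $|\Phi_-(N)|\ge|\Phi(N)|/\sqrt2\ge c_N$. Also, $\Phi_++\Phi_-$ vanishes at $\xi=0$. Hence $\hat G_N$ is continuous and $O_N(\langle\xi\rangle^{-1})$ in the strip, and (\ref{formula}) gives the Fourier transform of $G_N$ for real $\xi$.

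\emph{The first bound.} We claim that
\begin{equation}\label{point}
|\hat G_N(\xi;r,s)|\le C\Omega(r)\Omega(s)\min\{s,1/|\xi|\}.
\end{equation}
The bound with $1/|\xi|$ is Lemma \ref{green}. It implies the bound with $s$ unless $|\xi|\le1/2$ or $s\le r_0$. In those cases $\Omega=1$ on $[0,s)$. We then use the symmetry of $\hat G_N$ to place the source at $r$, and integrate $(e^{-b}z)'=\frac{i\xi}2e^{-b}(V_+-V_-)$ from $0$ to $s$.

Now $\|\min\{s,1/|\xi|\}\|_{L^{p'}}=Cs^{1/p}$ and $\Omega(s)\le\langle s\rangle^{1/p}$. Since $1/(2p')>0.29$,
\begin{equation}\label{omega}
\|\Omega(r)-1\|_{L^{p'}(d\xi)}\le Cr^{0.28}\alpha(r)^{1/p'}\le Cr^{-0.01},\qquad r\ge r_0.
\end{equation}
The factors $\Omega$ equal $1$ unless $\mu\le1/2$. Therefore
\begin{equation}\label{Lp}
\|\hat G_N(\cdot\,;r,s)\|_{L^{p'}}\le Cs^{1/p},
\end{equation}
and the Hausdorff--Young inequality gives the first bound. Note that (\ref{point}) and (\ref{Lp}) hold for all $s\le r\le N$.

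\emph{The second bound.} Let $r$ be large, $r_1=E(r)^{1/100}$, $\eta=r_1^{-1/12}$ and $s\le r_1$. Put
\[
X=\{\xi:\eta\le|\xi|\le1/\eta,\ \mu\ge\eta\},\qquad k(\xi)=\hat G_{r_1}(\xi;r_1,s).
\]
By (\ref{point}) and (\ref{omega}), the $L^{p'}$ norm of $\hat G_N$ outside $X$ is at most $C\langle s\rangle\eta^{1/p}$.

On $X$, apply Lemma \ref{normal}(i) to $f$. Evaluate the denominator of (\ref{formula}) at $r_1$, where $|\Phi_+|=|\Phi_-|$. This gives
\[
\hat G_N(\xi;r,s)=k(\xi)\,e^{i\Theta(r,r_1)}\big(1+O(\eta^2)\big).
\]
By (\ref{Lp}) with $N=r_1$, the error has $L^{p'}$ norm at most $C\eta^2s^{1/p}$. It remains to estimate
\[
I(t)=\int_Xk(\xi)\,e^{i\Theta(r,r_1)-i\xi t}\,d\xi.
\]

The boundary conditions do not depend on $\xi$, so
\[
\partial_\xi\G_{r_1}(r_1,s)=\int_0^{r_1}\G_{r_1}(r_1,\sigma)\operatorname{diag}(i,-i)\,\G_{r_1}(\sigma,s)\,d\sigma.
\]
Lemma \ref{green} then gives $|k|+|k'|\le Cr_1^3$ on $X$. On the same set,
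\[
|\partial_\xi^2\Theta(r,r_1)|=\frac{2|\xi|(3+\xi^2)}{|1-\xi^2|^3}\int_{r_1}^r\alpha^2\ge c\eta^3E(r).
\]
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} bounds the integral over each of the four intervals of $X$ by $C(\inf|\partial_\xi^2\Theta|)^{-1/2}(\sup|k|+\int|k'|)$. Thus $\|I\|_{L^\infty}\le Cr_1^5E(r)^{-1/2}$, while $\|I\|_{L^2}\le Cr_1^5$ by Plancherel's theorem. Since $1/2-1/p>0.08$, interpolation gives
\[
\|I\|_{L^p}\le Cr_1^5E(r)^{1/p-1/2}\le CE(r)^{-0.03}.
\]
The second bound follows with $\delta=1/(1200p)$.
\end{proof}

\section{Global existence}

We first define the coefficient. The function $h=e^b\int_0^re^{-2b}$ solves $h''=qh$. Relate $r$ to $\varrho=|x|$, and define $g$, by
\[
\varrho^3=3\int_0^rh^2,\qquad g=(h/\varrho)^4.
\]
Near the origin $h=\varrho=r$ and $g=1$, so $g$ is smooth and positive. For large $r$, both $h/r$ and $\varrho/r$ are $1+O(\alpha)$, and $(\log g)'=4\beta+O(1/r)$. This gives (\ref{ell}) and (\ref{thresh}).

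Since $d\varrho=\sqrt g\,dr$, the operator $L$ acts on radial functions as $h^{-2}\partial_rh^2\partial_r$. For radial $u$, the function $z=hu$ therefore satisfies
\begin{equation}\label{oneD}
z_{tt}-z_{rr}+qz=h^{1-p}|z|^p,\qquad z(0,t)=0,\qquad h\asymp r.
\end{equation}

Because $\nu p>1$, we can choose $a>0$ with $\nu(ap-1)\ge a$. This is the only place where the lower bound on $\nu$ is used. Set
\[
\omega(r)=\min\{r,1\}^{1/p}\big(\log(e+r)\big)^{-a}.
\]

\begin{lem}\label{weight}
We have $\int_0^\infty K(r,s)s^{1-p}\omega(s)^p\,ds\le C\omega(r)$ for all $r>0$.
\end{lem}

\begin{proof}
The function $s^{1-p}\omega^p$ is integrable, as $2<p<3$. For bounded $r$ the claim thus follows from $K\le Cr^{1/p}$. For large $r$, split the integral at $E(r)^\delta$ and at $r$. By Proposition \ref{kernel} and the relation $p-2=1/p$, the three parts are bounded by constant multiples of
\begin{gather*}
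E(r)^{-\delta}\int_0^{E(r)^\delta}s^{2-p}\,ds\le CE(r)^{-\delta/p},\\
\int_{E(r)^\delta}^r\frac{ds}{s(\log s)^{ap}}\le C(\log r)^{-\nu(ap-1)},\\
r^{1/p}\int_r^\infty\frac{s^{1-p}\,ds}{(\log s)^{ap}}\le C(\log r)^{-ap}.
\end{gather*}
Each is at most $C(\log r)^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Since $p<3$, the standard energy method gives a unique maximal solution on an interval $[0,T_*)$. It is radial, satisfies (\ref{supp}) and conserves energy. It can be continued as long as its energy norm stays bounded. For $T<T_*$ put
\[
B(T)=\sup_{r>0}\omega(r)^{-1}\|z(r,\cdot)\|_{L^p(0,T)}.
\]
Locally in time, $z$ has bounded support and, by Hardy's inequality, is bounded in $H^1_0(0,\infty)$. So $|z|\le Cr^{1/2}$. As $1/2>1/p$, the function $B$ is finite and continuous, with $B(0)=0$.

Subtract from $z$ the function $\eps h(u_0+tu_1)$, smoothly cut off to $t\le1$. This replaces the data by a compactly supported source of size $O(\eps)$. Duhamel's formula and Minkowski's inequality give
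\[
\|z(r,\cdot)\|_{L^p(0,T)}\le C\eps\omega(r)+C\big(\eps+B(T)^p\big)\int_0^\infty K(r,s)s^{1-p}\omega(s)^p\,ds.
\]
By Lemma \ref{weight}, $B\le C\eps+CB^p$. For small $\eps$, continuity implies $B\le2C\eps$ on $[0,T_*)$.

Suppose that $T_*<\infty$. The bound on $B$ shows that the right side of (\ref{oneD}) is integrable over $(0,\infty)\times(0,T_*)$. Since $q$ is bounded, d'Alembert's formula and Gronwall's inequality show that $z$ is bounded there. Then $\|u(t)\|_{L^p}^p\le C\int|z|^pr^{2-p}dr$ is bounded for $t<T_*$. By the H\"older and Sobolev inequalities,
\[
\|u\|_{L^{p+1}}^{p+1}\le C\|u\|_{L^p}^{p+1-\vartheta}\|\nabla u\|_{L^2}^\vartheta,\qquad\vartheta=\frac6{6-p}<2.
\]
Conservation of energy now bounds the energy norm on $[0,T_*)$. This contradicts maximality, so $T_*=\infty$.
\end{proof}

\end{document}
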